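# A short proof of well-posedness for the degenerate eddy current equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Picard, Trostorff and Waurick proved that the eddy current equation is well posed and causal on rough domains when the conductivity vanishes outside the conductor. We give a one-page proof under a subset of their hypotheses. The key observation is that the restrictions of curl-free fields to the conductor are exactly the gradients there. Coercivity then follows from the open mapping theorem and Pythagoras' theorem. The proof uses no harmonic fields, topology, traces or compactness.

## 1. The theorem

Let $D\subset\Omega\subset\mathbb R^3$ be open sets, where $D$ is the conductor. Let $H=L^2(\Omega)^3$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and write $\|u\|_D$ for the $L^2$ norm of $u|_D$. Let $W=H_0(\operatorname{curl},\Omega)$ be the closure of $C_c^\infty(\Omega)^3$ in the norm $(\|u\|^2+\|\operatorname{curl}u\|^2)^{1/2}$. Put
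$$
K=\{u\in W:\operatorname{curl}u=0\},\qquad N=\{u\in K:u|_D=0\},\qquad V=W\cap N^\perp .
$$
The spaces $K$ and $N$ are closed in $H$, and $W=V\oplus N$. We give $V$ the norm of $W$.

Let $\mu$ and $\tilde\sigma$ be bounded, self-adjoint, uniformly positive operators on $H$ and $L^2(D)^3$, respectively. Let $\sigma u$ be the extension by zero of $\tilde\sigma(u|_D)$. Define $\sigma,A:V\to V'$ by
$$
\langle\sigma u,v\rangle=(\sigma u,v),\qquad \langle Au,v\rangle=(\mu^{-1}\operatorname{curl}u,\operatorname{curl}v).
$$
The degenerate eddy current equation is
$$
\partial_t\sigma U+AU=F, \tag{1}
$$
understood in $V'$-valued distributions on $\mathbb R$. Both $\sigma$ and $\operatorname{curl}$ vanish on $N$, which is why one works in $V$.

For a Hilbert space $X$, write $L^2_\rho(X)=L^2(\mathbb R,e^{-2\rho t}dt;X)$. Let $\chi_T$ be the indicator function of $\{t\le T\}$.

**Theorem.** *Assume that*

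- **(H1)** *$\operatorname{curl}W$ is closed in $H$;*
- **(H2)** *every function in $H^1(D)$ is the restriction of a function in $H^1_0(\Omega)$;*
- **(H3)** *$\nabla H^1(D)$ is closed in $L^2(D)^3$.*

*Then there is $c>0$ with the following property. For every $\rho>0$ and every $F\in L^2_\rho(V')$, equation (1) has exactly one solution $U=SF$ in $L^2_\rho(V)$. The operator $S$ is continuous and causal:*
$$
\|\chi_T SF\|_{L^2_\rho(V)}\le\frac{1}{c\min(1,\rho)}\,\|\chi_TF\|_{L^2_\rho(V')}\qquad(-\infty<T\le\infty). \tag{2}
$$

This contains the main theorem of [1], Theorem 4.21, where $D$ and $N^\perp$ are called $\Omega_c$ and $H_0$. Hypothesis (H1) is Assumption 4.6 there, (H2) is part of Assumption 4.3, and (H3) is part of Assumption 4.8. Section 4 checks that the two notions of solution agree.

## 2. Earlier proofs and what is new

The difficulty lies in the inequality
$$
\|u\|\le C\big(\|u\|_D+\|\operatorname{curl}u\|\big)\qquad(u\in V). \tag{3}
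$$

**Lipschitz geometries.** For Lipschitz conductors, well-posedness was established in various formulations by Bachinger, Langer and Schöberl [4], Acevedo, Meddahi and Rodríguez [2], Arnold and Harrach [3], and Nicaise and Tröltzsch [6]. Chill, Reis and Stykel [5] treat a quasilinear model and deduce (3) from [4, Lemma 4].

A standard route to (3) in this setting extends the field across the interface and applies a Maxwell inequality in the insulator $\Omega\setminus\overline D$; compare [2]. It needs an $H(\operatorname{curl})$ trace or extension theorem and a closed-range theorem in the insulator. Neither is among the hypotheses of [1].

**Rough geometries.** To my knowledge, [1] contains the only earlier proof for its class of domains. It splits $N^\perp$ into three orthogonal parts and describes them using the harmonic Dirichlet fields of the conductor and the insulator. It invokes a topological theorem to identify $K$. It then constructs harmonic extensions to show that restriction to $D$ is an isomorphism between two auxiliary spaces. This takes Lemma 3.13, Remark 4.2 and the seven statements 4.14–4.20. Related closed-range questions for partially damped systems have recently been studied by Waurick [9, §7], also using space decompositions.

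**What is new.** Steps 1 and 2 below replace that entire argument. Like [1], we use restriction to $D$, but we apply it to all of $K$, where its range is easy to identify. A field $u\in V$ has the least norm among all fields in $W$ with the same curl and the same values on $D$. Any competitor of controlled norm therefore proves (3), and no description of $V$ or $N$ is needed. The insulator never appears.

As a result, the following hypotheses of [1] can be dropped:

- boundedness of $\Omega$ and connectedness of $\partial\Omega$;
- the conditions $\overline D\subset\Omega$ and $|\partial D|=0$;
- the conditions on the connected components of $D$;
- both kernel identities in Assumption 4.8.

We also avoid the identity $K=\nabla H_0^1(\Omega)$. It is used in [1], but can fail under the hypotheses listed there (see Section 5).

The individual tools are classical. Correcting a vector potential by a gradient extended from the conductor is an idea found in [3]. Step 3 is the usual Laplace transform method, as in [7, 8], applied directly between $V$ and $V'$.

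## 3. Proof of the theorem

### Step 1. Restrictions of curl-free fields

We claim that
$$
\{g|_D:g\in K\}=\nabla H^1(D). \tag{4}
$$
Approximation by test functions gives $\nabla H_0^1(\Omega)\subset K$. So (H2) yields the inclusion $\supset$.

Conversely, let $g\in K$. Since $g$ is a limit of test fields in $W$, its extension by zero is curl-free on $\mathbb R^3$. Its Fourier transform is therefore parallel to $\xi$, say $\hat g(\xi)=i\xi\,p(\xi)$. Define $\psi_n$ by $\hat\psi_n=1_{\{|\xi|>1/n\}}\,p$. Then $\psi_n\in H^1(\mathbb R^3)$ and $\nabla\psi_n\to g$ in $L^2$. Restricting to $D$ and using (H3) gives $g|_D\in\nabla H^1(D)$.

### Step 2. Coercivity

By (H1), (4) and (H3), the two bounded maps
$$
\operatorname{curl}:W\to H,\qquad\quad K\to L^2(D)^3,\quad g\mapsto g|_D,
$$
have closed range. By the open mapping theorem, every element of either range has a preimage whose norm is at most a fixed multiple of its own. Call the two constants $k_0$ and $k_1$.

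Let $u\in V$. Choose $w\in W$ with
$$
\operatorname{curl}w=\operatorname{curl}u,\qquad\|w\|\le k_0\|\operatorname{curl}u\|.
$$
Since $u-w\in K$, we can choose $g\in K$ with
$$
g|_D=(u-w)|_D,\qquad\|g\|\le k_1\|u-w\|_D .
$$
The field $w+g-u$ is curl-free and vanishes on $D$. It thus lies in $N$ and is orthogonal to $u$. By Pythagoras' theorem,
$$
\|u\|\le\|w+g\|\le k_1\|u\|_D+(1+k_1)k_0\|\operatorname{curl}u\|.
$$
This is (3). Since $\tilde\sigma$ and $\mu^{-1}$ are uniformly positive, there is $c>0$ with
$$
\langle\sigma u,u\rangle+\langle Au,u\rangle\ge c\|u\|_V^2\qquad(u\in V). \tag{5}
$$

### Step 3. Time dependence

Complexify all spaces, so that $V'$ is now the antidual. We use two textbook facts about the Laplace transform $\mathcal LU(z)=(2\pi)^{-1/2}\int_{\mathbb R}e^{-zt}U(t)\,dt$ of functions with values in a Hilbert space $X$ [8, Chapters 5 and 8].

- *Plancherel.* $\mathcal L$ is unitary from $L^2_\rho(X)$ onto $L^2(\rho+i\mathbb R;X)$, and it turns $\partial_t$ into multiplication by $z$.
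- *Paley–Wiener.* $U\in L^2_\rho(X)$ vanishes for $t<0$ if and only if $\mathcal LU$ is the boundary value of a holomorphic function $h$ on $\{\operatorname{Re}z>\rho\}$ with $\sup_{x>\rho}\int\|h(x+iy)\|_X^2\,dy<\infty$.

For $\operatorname{Re}z>0$, put $B(z)=z\sigma+A:V\to V'$. Both terms on the left of (5) are nonnegative, so
$$
\operatorname{Re}\langle B(z)u,u\rangle\ge c\min(1,\operatorname{Re}z)\,\|u\|_V^2 .
$$
By Lax–Milgram, $B(z)$ is invertible. Its inverse is holomorphic in $z$ and has norm at most $1/(c\min(1,\rho))$ for $\operatorname{Re}z\ge\rho$.

Equation (1) is equivalent to $B\,\mathcal LU=\mathcal LF$ almost everywhere on $\rho+i\mathbb R$. It therefore has the unique solution
$$
SF=\mathcal L^{-1}B^{-1}\mathcal LF,
$$
and Plancherel gives (2) for $T=\infty$. By uniqueness, $S$ maps real data to real solutions and commutes with time translations.

Multiplication by $B^{-1}$ preserves the Paley–Wiener class. So if $F$ vanishes for $t<0$, then $SF$ does too. By translation and linearity, $\chi_TSF=\chi_TS(\chi_TF)$ for every $T$. Applying the case $T=\infty$ to $\chi_TF$ proves (2). $\qquad\blacksquare$

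## 4. Agreement with the formulation in [1]

**The operator closure.** Let $\mathcal A=\operatorname{curl}\mu^{-1}\operatorname{curl}$ be the self-adjoint operator in $H$ associated with the form $(\mu^{-1}\operatorname{curl}u,\operatorname{curl}v)$ on $W$. Let $P=\partial_t\sigma+\mathcal A$, with its natural domain in $L^2_\rho(H)$. In [1] the equation is written $\overline PU=F$. For $U\in L^2_\rho(V)$ and $F\in L^2_\rho(N^\perp)$, this is equivalent to (1).

Indeed, suppose (1) holds, and let $U_n,F_n$ be mollifications of $U,F$ in time. Then
$$
(\mu^{-1}\operatorname{curl}U_n,\operatorname{curl}v)=(F_n-\sigma\partial_tU_n,v)\qquad(v\in V).
$$
Both sides vanish for $v\in N$, so the identity holds for all $v\in W$. Thus $PU_n=F_n$, and in the limit $\overline PU=F$.

Conversely, if $\overline PU=F$, testing and passing to the limit gives
$$
\partial_t(\sigma U,v)+(U,\mathcal Av)=(F,v)\qquad(v\in\operatorname{dom}\mathcal A).
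$$
Here $(U,\mathcal Av)=(\mu^{-1}\operatorname{curl}U,\operatorname{curl}v)$, and $\operatorname{dom}\mathcal A$ is dense in the form domain $W$. This gives (1).

**The data space.** For rougher data, [1, Remark 3.8] defines the solution by continuous extension in the norm of $L^2_\rho(V')$. Since $N^\perp$ is dense in $V'$, that extension is our $S$.

The data space is printed there as $D(C_0^*)'$, with $C_0=\operatorname{curl}|_V$, although the norm used is that of $D(C_0)'=V'$. The literal reading is also covered. The space $D(C_0^*)=H(\operatorname{curl},\Omega)$ contains $V$ isometrically, and restricting a functional to $V$ does not increase its norm.

**Symmetry of the conductivity.** Self-adjointness of $\sigma$ is required in [1, §3], but is not repeated in Assumption 4.3. Our proof also works without it.

Suppose $\tilde\sigma$ is bounded and only its symmetric part is uniformly positive. In Step 3, put $s=\langle\sigma u,u\rangle$, $a=\langle Au,u\rangle$ and $b=zs+a$. Then $|s|\le M\operatorname{Re}s$ for a fixed $M$. From $\operatorname{Re}(b/z)\ge\operatorname{Re}s$ we get $|z|\operatorname{Re}s\le|b|$, and hence $a\le(1+M)|b|$. Therefore
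$$
(2+M)|b|\ge|z|\operatorname{Re}s+a\ge c\min(1,|z|)\|u\|_V^2 .
$$
This bound on the modulus suffices for Lax–Milgram. So the theorem holds with an extra factor $2+M$ in (2).

## 5. Complements

Nothing in this section is needed for the proof above.

**The abstract theorem.** Step 3 uses only that $\sigma$ and $A$ are bounded, symmetric and nonnegative with coercive sum. It therefore also proves the abstract well-posedness result [1, Theorem 3.10] for $\partial_t\eta+C^*C$, where (5) is a hypothesis. The closed-range assumption on $C$ made there is not needed.

**The Maxwell limit.** The same method recovers [1, Theorem 6.1]. Let $\rho\ge1$ and $k\in\mathbb Z$, and let $H^k_\rho(X)$ be the Sobolev space with norm $\|z^k\mathcal Lf\|_{L^2(\rho+i\mathbb R;X)}$. For $\varepsilon\ge0$ and $f\in H^k_\rho(V')$, consider
$$
\varepsilon\partial_tE_\varepsilon+\sigma E_\varepsilon+A\partial_t^{-1}E_\varepsilon=f. \tag{6}
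$$
If $f$ takes values in $N^\perp$, every term vanishes when tested against $N$. For $\varepsilon>0$, equation (6) is then Maxwell's system with the magnetic field eliminated.

*Claim: $E_\varepsilon\to E_0$ in $H^{k-2}_\rho(V)$ as $\varepsilon\to0$.*

*Proof.* On $\operatorname{Re}z=\rho$, the symbol $M_\varepsilon(z)=\varepsilon z+\sigma+z^{-1}A$ satisfies
$$
\operatorname{Re}\langle M_\varepsilon(z)u,u\rangle\ge\langle\sigma u,u\rangle+\rho|z|^{-2}\langle Au,u\rangle\ge c|z|^{-2}\|u\|_V^2 .
$$
Hence $\|M_\varepsilon(z)^{-1}\|\le|z|^2/c$ for all $\varepsilon\ge0$, and (6) has a unique solution in $H^{k-2}_\rho(V)$. For each $z$ we have $M_\varepsilon(z)^{-1}\to M_0(z)^{-1}$. Dominated convergence finishes the proof. $\blacksquare$

The limit is $E_0=\partial_tSf$. This is the normalisation used in the proof of [1, Theorem 6.1], although the displayed definition of the limit operator there omits the factor $\partial_t$.

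**A connected boundary does not imply $K=\nabla H^1_0(\Omega)$.** Let $\Omega$ be the shell $\{1<|x|<2\}$ with a radial segment joining the two spheres removed. Let $D$ be a small ball compactly contained in $\Omega$. Then $\partial\Omega$ is connected.

A segment has zero $H^1$ capacity in $\mathbb R^3$, so removing it from an open set changes neither $H^1_0$ nor $H_0(\operatorname{curl})$. Assumptions 4.3, 4.6 and 4.8 of [1] therefore hold, as they do for the smooth shell.

The function $|x|^{-1}$ differs from an element of $H^1_0(\Omega)$ by a smooth function that is constant near each sphere. Hence $\nabla|x|^{-1}\in K$. This field is nonzero and divergence-free, so it is not in $\nabla H^1_0(\Omega)$.

Thus the identity in [1, Remark 4.2] needs some regularity of $\partial\Omega$ beyond the listed hypotheses. Step 1 takes its potentials on $\mathbb R^3$, so it proves the theorem without any such addition.

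## References

1. D. Pauly, R. Picard, S. Trostorff, M. Waurick, *On a class of degenerate abstract parabolic problems and applications to some eddy current models*, J. Funct. Anal. 280 (2021), 108847. Statement numbers refer to the revised version of arXiv:1810.07974.
2. R. Acevedo, S. Meddahi, R. Rodríguez, *An E-based mixed formulation for a time-dependent eddy current problem*, Math. Comp. 78 (2009), 1929–1949.
3. L. Arnold, B. Harrach, *A unified variational formulation for the parabolic-elliptic eddy current equations*, SIAM J. Appl. Math. 72 (2012), 558–576.
4. F. Bachinger, U. Langer, J. Schöberl, *Numerical analysis of nonlinear multiharmonic eddy current problems*, Numer. Math. 100 (2005), 593–616.
5. R. Chill, T. Reis, T. Stykel, *Analysis of a quasilinear coupled magneto-quasistatic model: solvability and regularity of solutions*, arXiv:2205.15727.
6. S. Nicaise, F. Tröltzsch, *A coupled Maxwell integrodifferential model for magnetization processes*, Math. Nachr. 287 (2014), 432–452.
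7. R. Picard, *A structural observation for linear material laws in classical mathematical physics*, Math. Methods Appl. Sci. 32 (2009), 1768–1803.
8. C. Seifert, S. Trostorff, M. Waurick, *Evolutionary Equations: Picard's Theorem for Partial Differential Equations, and Applications*, Birkhäuser, 2022.
9. M. Waurick, *Block operator matrix techniques for stability properties of hyperbolic equations*, arXiv:2603.12005 (2026).
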